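\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\def\CC{\mathbb C}\def\HH{\mathbb H}\def\PP{\mathbb P}
\def\QQ{\mathbb Q}\def\ZZ{\mathbb Z}
\def\Ec{\mathcal E}\def\Hc{\mathcal H}\def\Ic{\mathcal I}\def\Oc{\mathcal O}
\def\Es{\mathsf E}\def\Gs{\mathsf G}\def\nf{\mathfrak n}
\def\ssm{\smallsetminus}\def\la{\langle}\def\ra{\rangle}\def\eps{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pol}{pol}\DeclareMathOperator{\Spec}{Spec}
\newcommand{\RHom}{R\mathcal{H}om}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
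\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title[Kernels and splittings of the Hodge filtration]{Kernels with a pole along the diagonal and splittings of the Hodge filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X$ be smooth and proper of relative dimension $n\ge 1$ over a noetherian ring $R$. We prove that the splittings of the Hodge filtration of $X$ are in canonical bijection with certain cohomology classes on the complement of the diagonal in $X^2$, which we call kernels. When $n$ is odd or $2$ is invertible in $R$, the self-dual splittings correspond to the anti-invariant kernels. For even $n$ in characteristic $2$ we show that no linear description of the self-dual splittings is possible in general. For $n=1$ a kernel is a bidifferential with biresidue one, and we recover a theorem of Looijenga, now for all proper flat families of geometrically connected and reduced curves.

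We also establish the correspondence for the intersection cohomology of any irreducible complex projective variety. The Hodge decomposition then singles out a canonical kernel, whose class we determine.
\end{abstract}
\maketitle

\section{Introduction}
This article extends the relation between bidifferentials and Lagrangian projections to higher dimension, to all characteristics and to singular varieties. Our point of departure is a theorem of Looijenga \cite[Thm.~2.6]{L} about a smooth projective curve $C$ over an algebraically closed field of characteristic zero. It identifies the Lagrangian supplements of $H^0(C,\Omega_C)$ in $H^1_{dR}(C)$ with the symmetric bidifferentials on $C^2$ that are regular off the diagonal and have there the polar part
\begin{equation}\label{eq:double}
(z_1-z_2)^{-2}dz_1dz_2 .
\end{equation}
Over $\CC$ such bidifferentials are classical \cite{Fay}. Looijenga's proof goes through primitives of Laurent series, and so it is tied to dimension one and characteristic zero.

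Let us describe what takes the place of \eqref{eq:double} for a smooth proper $X$ of dimension $n$. Put $U=X^2\ssm\Delta$. For $n\ge2$ a form on $U$ cannot have a pole along $\Delta$, so we have to use higher cohomology. There is an exact sequence
\[
0\to \HH^{2n}(X^2,\Omega^{>n}_{X^2})\to \HH^{2n}(U,\Omega^{>n}_{X^2})\xrightarrow{\ \pol\ } H^n_\Delta(X^2,\Omega^{n+1}_{X^2}),
\]
whose last map takes the polar part. The derivative of the class of the diagonal in the second variable is an element $\kappa$ of the last group. It is the integral kernel of the exterior derivative, and for $n=1$ it is \eqref{eq:double} read as a $2$-form. We call a class with polar part $\kappa$ a \emph{kernel}. If $n!$ is invertible in the base ring, then we show that the kernels are in canonical bijection with the splittings of the Hodge filtration of the whole de Rham cohomology of $X$. The self-dual splittings, which generalize the Lagrangian supplements, correspond to the kernels that are anti-invariant under the exchange of factors.

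With this definition the condition on $n!$ is necessary. It disappears, however, if we suppress certain components of the differential of $\Omega^{>n}_{X^2}$. Our main result, Theorem \ref{thm:main}, gives the bijection for a family of such complexes. One of them works over every noetherian ring. Another retains the symmetry and works whenever $n$ is odd or $2$ is invertible. That is the exact range: for every even $n$ there is a smooth projective $n$-fold in characteristic $2$ whose self-dual splittings admit no linear description at all (Proposition \ref{prop:sharp}). We do not assume that the Hodge to de Rham spectral sequence degenerates; over a field, it does so precisely when a kernel exists. The proof also applies to semistable families and to families of reduced curves with arbitrary singularities (Corollary \ref{cor:curves}).

In the last section we work over $\CC$ and allow any irreducible projective variety, with intersection cohomology in the role of de Rham cohomology (Theorem \ref{thm:IC}). The Hodge decomposition then gives a canonical kernel. For a smooth curve this is the form of Colombo-Frediani-Ghigi \cite{CFG}, which Biswas-Colombo-Frediani-Pirola \cite{BCFP} characterized by its Hodge type. We extend that characterization to all dimensions.

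Several of the ideas have precedents. That differential operators are local cohomology classes along the diagonal goes back to Sato \cite{SKK}; for curves see also Beilinson-Schechtman \cite{BS}. The current that corresponds to $\kappa$ occurs in the work of Costello-Li \cite{CL} on the B-model of a Calabi-Yau manifold, where a splitting of the Hodge filtration serves as a polarization. Their propagator is essentially the operator of Remark \ref{rem:green}, and Costello-Gaiotto \cite[App.~H]{CG} use, on a threefold, propagators of the shape considered in Subsection \ref{ss:proj}. We have not found the classification proved here in the literature beyond the case of curves.

\section{The diagonal and de Rham cohomology}\label{sec:diag}
In this section and the next, $R$ is a noetherian ring and $X$ is a proper flat $R$-scheme whose fibers are Cohen-Macaulay of pure dimension $n\ge1$. We write $\omega$ for its relative dualizing sheaf, and assume given an open subset $X^\circ$ that is smooth over $R$ and dense in every fiber. On $X^2=X\times_RX$ we have the projections $\pi_1,\pi_2$, the exchange $\sigma$, the diagonal $\Delta$ and its complement $U$. Signs follow the Koszul rule for the total degree (form degree plus cochain degree). We use coherent duality as in \cite{RD,Co} and filtered derived categories as in \cite[Ch.~V]{Ill}.

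\subsection{Self-dual de Rham complexes}
We fix a sheaf of graded commutative differential $R$-algebras
\[
\Omega=(\Oc_X=\Omega^0\xrightarrow{d}\Omega^1\to\cdots\to\Omega^n=\omega)
\]
which is the de Rham complex on $X^\circ$ and has the following two properties.
\begin{enumerate}
\item[(a)] Each $\Omega^p$ is coherent, $R$-flat and maximal Cohen-Macaulay on every fiber.
\item[(b)] The product identifies $\Omega^{n-p}$ with $\RHom(\Omega^p,\omega)$.
\end{enumerate}

\begin{example}
If $X$ is smooth, we take its de Rham complex. If $X$ is semistable over a discrete valuation ring, we may take its relative logarithmic de Rham complex. In both cases the $\Omega^p$ are the exterior powers of a vector bundle with determinant $\omega$.
\end{example}

\begin{example}\label{ex:curves}
If the fibers are geometrically reduced curves, we take $\Oc_X\to\omega$ (this complex is studied in \cite{Cais}). Properties (a) and (b) are standard, and a section of $\omega$ is determined by its restriction to $X^\circ$. So we need only check that $df$ is a section of $\omega$ for every local function $f$.

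We may assume $R$ strictly henselian. By lifting a general pencil of high degree on the closed fiber, we get a finite flat map $X\to\PP^1_R$ which is \'etale over a fiberwise dense open subset. Let $\Spec B\to\Spec A$ be an affine piece of it with $B$ free over $A$. Then $\omega$ is given there by $\Hom_A(B,\Omega^1_{A/R})$, and on the \'etale locus $df$ is the map
\[
g\mapsto \tr_{B/A}(g\,df)=\tr(m_g\,dm_f),
\]
where $m_g$ is the matrix of multiplication by $g$. Indeed, the right side is independent of the basis because $m_f$ and $m_g$ commute, and the equality is clear after an \'etale base change that splits $B$. The right side is regular on all of $\Spec A$, as required.
\end{example}

\subsection{The class of the diagonal and its derivative}
Put $\Omega_{X^2}=\Omega\boxtimes\Omega$, with differential $d=d_1+d_2$. On $\Omega$ and $\Omega_{X^2}$, the Hodge filtration $F^p$ is the part of degree $\ge p$. We index the summands of $\Omega_{X^2}$ by
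\[
\Ec_{pq}:=\Omega^{n-p}\boxtimes\Omega^q\qquad(0\le p,q\le n),
\]
as $\Ec_{pq}$ will provide operators from $p$-forms to $q$-forms. Thus $d_1$ lowers $p$, $d_2$ raises $q$, and $\sigma^*$ takes $\Ec_{pq}$ to $\Ec_{n-q,n-p}$.

\begin{lemma}\label{lem:depth}
We have $\Hc^k_\Delta(\Ec_{pq})=0$ for $k<n$. A local section of $\Hc^n_\Delta(\Ec_{pq})$ that vanishes over $X^\circ$ is zero.
\end{lemma}
\begin{proof}
The sheaf $\Ec_{pq}$ is flat and maximal Cohen-Macaulay on the fibers, and the depth of a flat sheaf is at least its depth on the fiber. So its local cohomology along a closed subset of codimension $\ge c$ in every fiber vanishes in degrees $<c$. Apply this to $\Delta$, with $c=n$, and to $\Delta(X\ssm X^\circ)$, with $c=n+1$.
\end{proof}

If $z_1,\dots,z_n$ are \'etale coordinates on $X^\circ$, then the $t_k=\pi_1^*z_k-\pi_2^*z_k$ are local equations for $\Delta$. The product of the polar parts of the forms $dt_k/t_k$ is the fundamental class of $\Delta$ over $X^\circ$. It is a section of $\Hc^n_\Delta(\Omega^n_{X^2})$ that does not depend on the coordinates. It is closed, $\sigma$-invariant and killed by the $t_k$ and the $dt_k$.

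\begin{lemma}\label{lem:delta}
This section extends uniquely to $\delta=\sum_p\delta_p$ with $\delta_p\in H^n_\Delta(X^2,\Ec_{pp})$. The extension is closed, $\sigma$-invariant and killed by the kernel of the product map $\Delta^*\colon\Omega_{X^2}\to\Delta_*\Omega$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:depth} only the existence needs proof. Flatness and (b) give $\Ec_{pp}[n]=\RHom(\pi_1^*\Omega^p,\pi_2^!\Omega^p)$. Since $\pi_1\Delta=\pi_2\Delta$ is the identity, it follows that $\Delta^!\Ec_{pp}[n]=\RHom(\Omega^p,\Omega^p)$. Hence
\[
\Ext^n(\Oc_\Delta,\Ec_{pp})=\End(\Omega^p).
\]
Over $X^\circ$ this is the fundamental local isomorphism for the regular sequence $(t_k)$. It takes the $\Ec_{pp}$-component of the fundamental class to the identity, up to a sign depending only on $n$ and $p$. So the identity of $\Omega^p$ provides the extension.
\end{proof}

As $\delta$ is closed, we can define
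\[
\kappa_i:=d_2\delta_{i-1}=-d_1\delta_i\in H^n_\Delta(X^2,\Ec_{i-1,i})\qquad(1\le i\le n).
\]
This class is killed by both $d_1$ and $d_2$. With $\delta_{\ge i}:=\sum_{p\ge i}\delta_p$ we have
\begin{equation}\label{eq:kappa}
d\delta_{\ge i}=-\kappa_i,\qquad \sigma^*\delta_p=\delta_{n-p},\qquad\sigma^*\kappa_i=-\kappa_{n+1-i}.
\end{equation}
For $n=1$ and a local coordinate $z$, write $z_a=\pi_a^*z$. Then $\delta_0$ is the polar part of $dz_1/(z_1-z_2)$. Taking polar parts anticommutes with $d_2$, so $\kappa_1$ is the polar part of $(z_1-z_2)^{-2}dz_1\wedge dz_2$.

Let $\Tr\colon H^n(X,\omega)\to R$ be the trace. Via the K\"unneth formula it gives $\pi_{2*}=\Tr\otimes1$ and $\pi_{1*}=1\otimes\Tr$. Up to sign, $\delta_0$ is the trace map of $\Delta$, and traces compose. Hence $\pi_{2*}\delta_0=\pm1$, and we choose the sign of $\Tr$ so that this is $1$.

By Lemma \ref{lem:delta}, multiplication by $\delta$ factors through $\Delta^*$. By Lemma \ref{lem:depth} there is a natural morphism $\Hc^n_\Delta(\Omega_{X^2})[-n]\to\Omega_{X^2}$ in the filtered derived category. Together these give a Gysin morphism $\Delta_!\colon\Delta_*\Omega\to\Omega_{X^2}[2n]$ that raises the filtration by $n$ and satisfies $\Delta_!\Delta^*\xi=\xi\cup\delta$. In particular
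\begin{equation}\label{eq:gysin}
\Delta_!x=\pi_1^*x\cup\delta=\delta\cup\pi_2^*x .
\end{equation}
On Hodge cohomology we deduce $\pi_{2*}\Delta_!=1$ and, by symmetry, $\pi_{1*}\Delta_!=1$.

\begin{lemma}\label{lem:stokes}
We have $\Tr(dx)=0$ for all $x\in H^n(X,\Omega^{n-1})$.
\end{lemma}
\begin{proof}
Apply $\Tr\otimes\Tr$ to $\Delta_!dx=d_1\Delta_!x+d_2\Delta_!x$. The three terms become $\Tr(\pi_{2*}\Delta_!dx)$, $\Tr(d\pi_{1*}\Delta_!x)$ and $\Tr(d\pi_{2*}\Delta_!x)$. Each equals $\Tr(dx)$.
\end{proof}

\subsection{Correspondences}\label{ss:corr}
Let $M=R\Gamma(X,\Omega)$, an object of the filtered derived category of $R$. Its cohomology is $H^\bullet_{dR}(X)$, and each $\gr^pM=R\Gamma(X,\Omega^p)[-p]$ is perfect. There is no cohomology above degree $2n$, so by Lemma \ref{lem:stokes} the trace defines a morphism $M\to R[-2n]$. We get a graded symmetric pairing $\la x,y\ra=\Tr(x\cup y)$, which vanishes on $F^{n+1}(M\otimes^LM)$. By (b) and duality it pairs $\gr^pM$ perfectly with $\gr^{n-p}M$. We denote adjoints by $\dagger$.

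A class $\xi\in\HH^{2n}(X^2,\Omega_{X^2})$ defines the endomorphism $T_\xi(x)=\pi_{2*}(\pi_1^*x\cup\xi)$ of $M$, and $T_{\sigma^*\xi}=T_\xi^\dagger$. A class with coefficients in $F^n\Omega_{X^2}$ defines a filtered endomorphism. From \eqref{eq:gysin} and $\pi_{2*}\delta=1$ we obtain
\begin{equation}\label{eq:id}
T_\delta=1\quad\text{in the filtered derived category.}
\end{equation}
We shall need this dictionary on the level of cochains.

Take the global sections of the Godement resolution of $\Ec_{pq}$. Those supported on $\Delta$ form a complex without cohomology in degrees $<n$. Its terms of degree $<n$ and its coboundaries of degree $n$ therefore form an acyclic subcomplex. Let $\Gs_{pq}$ be the quotient of the complex of all global sections by this subcomplex. The maps $d_1$, $d_2$ and $\sigma^*$ descend to these quotients. Let $\Gs=\bigoplus\Gs_{pq}$ be the total complex, with differential $D$, and \emph{lower its degrees by $2n$}. Then the cochains in $\Gs_{pq}$ supported on $\Delta$ have degree $\ge q-p$, and the cocycles of $\Gs_{pq}$ among those of degree $q-p$ make up $H^n_\Delta(X^2,\Ec_{pq})$. So $\delta_p$ and $\kappa_i$ are actual elements of $\Gs$, of degrees $0$ and $1$.

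Call a set $S$ of pairs $(p,q)$ \emph{closed} if it is stable under lowering $p$ and raising $q$. It then defines subcomplexes $\Ec_S\subset\Omega_{X^2}$ and $\Gs_S\subset\Gs$. A difference $S$ of two closed sets defines subquotient complexes, denoted in the same way. Suppose that $p<q$ on such an $S$. Then $\Gs_S$ has no nonzero cochains of degree $\le0$ supported on $\Delta$. Hence a class $\zeta\in\HH^{2n}(U,\Ec_S)$ is the same as a $0$-cochain $z\in\Gs_S$, given up to a coboundary, for which $Dz$ is supported on $\Delta$. Its \emph{polar part} is
\[
\pol(\zeta):=Dz\in\HH^{2n+1}_\Delta(X^2,\Ec_S)\subset H^n_\Delta(X^2,\Omega^{n+1}_{X^2}).
\]
The classes with a given polar part form a torsor under $H^0(\Gs_S)$, if there are any.

Now represent $M$ by a bounded filtered complex $P$ with $F^0P=P$ and $F^{n+1}P=0$, such that each $\gr^pP$ consists of finitely generated projective modules. Let $\Es$ be the complex of endomorphisms of $P$. For closed $S$ put
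\[
\Es_S=\sum_{(p,q)\in S}\Hom(P/F^{p+1}P,F^qP),
\]
and extend the notation to differences as before. The K\"unneth morphism and the pairing are represented by chain maps
\[
\Gs\longleftarrow (P\otimes P)[2n]\longrightarrow\Es
\]
that respect the filtrations by $p$ and by $q$. Both are quasi-isomorphisms on each bigraded piece. The second connects bounded complexes with projective bigraded pieces, so it has a homotopy inverse respecting both filtrations. We obtain a chain map $\phi\colon\Es\to\Gs$ that induces a quasi-isomorphism $\Es_S\to\Gs_S$ for every difference $S$ of closed sets. On cohomology it is inverse to $\xi\mapsto T_\xi$. By \eqref{eq:id},
\begin{equation}\label{eq:phi}
\phi(1)\ \text{and}\ \delta\ \text{are cohomologous in}\ \Gs_{\{p\le q\}}.
\end{equation}

\section{Kernels and splittings}\label{sec:main}
We first treat one step of the Hodge filtration and then put the steps together.

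\subsection{Projections onto one step}\label{ss:proj}
Fix $1\le i\le n$ and put $j=n+1-i$. The closed set $S_i=\{p<i\le q\}$ defines the complex $\Ec_{S_i}=F^j\Omega\boxtimes F^i\Omega$. An \emph{$i$-kernel} is a class $\zeta\in\HH^{2n}(U,\Ec_{S_i})$ with polar part $\kappa_i$. A \emph{projection onto $F^iM$} is a left inverse of $F^iM\to M$ in the derived category of $R$. It is determined by the associated idempotent $e\in\End(M)$.

If $z$ represents an $i$-kernel $\zeta$, then by \eqref{eq:kappa} the cochain $\delta_{\ge i}+z$ is a cocycle of $\Gs_{\{q\ge i\}}$. Its class depends only on $\zeta$ and defines a morphism $\Pi_\zeta\colon M\to F^iM$.

\begin{proposition}\label{prop:proj}
The map $\zeta\mapsto\Pi_\zeta$ is a bijection from the $i$-kernels onto the projections onto $F^iM$. It is equivariant for $H^0(\Gs_{S_i})=\Hom(M/F^iM,F^iM)$. If $\zeta$ gives the idempotent $e$, then $-\sigma^*\zeta$ is a $j$-kernel and gives the idempotent $1-e^\dagger$.
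\end{proposition}
\begin{proof}
Under $\phi$, the cohomology sequence of
\begin{equation}\label{eq:ses}
0\to\Gs_{S_i}\to\Gs_{\{q\ge i\}}\to\Gs_{\{p,q\ge i\}}\to0
\end{equation}
becomes
\[
\Hom(M/F^iM,F^iM)\to\Hom(M,F^iM)\to\End(F^iM)\to\Ext^1(M/F^iM,F^iM).
\]
Discarding the components with $p<i$ is a chain map $\Gs_{\{p\le q\}}\to\Gs_{\{p,q\ge i\}}$. On $\Es$ the corresponding map restricts a filtered endomorphism to $F^iP$. So \eqref{eq:phi} shows that $\delta_{\ge i}$ represents the identity of $F^iM$. In particular $\Pi_\zeta$ is a projection.

By \eqref{eq:kappa}, the connecting map takes this identity to $-[\kappa_i]$. Hence a projection exists if and only if $\kappa_i$ is a coboundary in $\Gs_{S_i}$, that is, if and only if an $i$-kernel exists. In that case $F^iM$ is a direct summand of $M$, so that the projections form a torsor under $\Hom(M/F^iM,F^iM)$. So do the $i$-kernels, and our map is equivariant. It is therefore bijective.

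Finally, \eqref{eq:kappa} gives $D(-\sigma^*z)=\kappa_j$ and $\delta_{\ge j}-\sigma^*z=\delta-\sigma^*(\delta_{\ge i}+z)$. The right side represents $1-e^\dagger$.
\end{proof}

\subsection{Splittings of the whole filtration}
A \emph{splitting} is an isomorphism $s\colon\gr M\to M$ in the filtered derived category that induces the identity on graded pieces. Its \emph{dual} is the splitting $s^\perp=(s^\dagger)^{-1}$, and $s$ is \emph{self-dual} if $s^\perp=s$. If splittings exist, they form a torsor under the group $1+\nf$, where
\[
\nf=\bigoplus_{p<q}\nf_{pq},\qquad\nf_{pq}=\Hom(\gr^pM,\gr^qM).
\]

These notions have their usual meaning when the modules $H^q(X,\Omega^p)$ are projective, for instance over a field. A splitting then exists if and only if the Hodge to de Rham spectral sequence degenerates at $E_1$. It amounts to a decomposition $H^k_{dR}(X)=\bigoplus_pH^{p,k-p}$ with $F^iH^k_{dR}(X)=\bigoplus_{p\ge i}H^{p,k-p}$. It is self-dual when $H^{p,q}$ is perpendicular to all summands other than $H^{n-p,n-q}$.

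Let $\eps_i$ be the projector of $\gr M$ onto $\bigoplus_{p\ge i}\gr^pM$. A splitting $s$ gives the projection $s\eps_is^{-1}$ onto $F^iM$ and hence an $i$-kernel $\zeta_i(s)$. Since $\eps_i^\dagger=1-\eps_{n+1-i}$, Proposition \ref{prop:proj} shows that
\begin{equation}\label{eq:dual}
\zeta_{n+1-i}(s^\perp)=-\sigma^*\zeta_i(s).
\end{equation}
The classes $\zeta_i(s)$ are not independent of each other. We shall combine them into a single class that is subject to no condition other than its polar part.

A \emph{type} is a pair $(h,b)\in\ZZ^n\times R^n$. For $p<q$ put
\[
h(p,q)=\max_{p<i\le q}h_i,\qquad \beta_{pq}=\sum_{p<i\le q,\ h_i=h(p,q)}b_i .
\]
We call $h(p,q)$ the \emph{height} and $q-p$ the \emph{length} of $(p,q)$. The type is \emph{regular} if all $\beta_{pq}$ are units. It is \emph{palindromic} if $h$ and $b$ are invariant under $i\mapsto n+1-i$.

The pairs $p<q$ of height $\ge m$ form a closed set, so the height filters the complex $F^{n+1}\Omega_{X^2}$. Let $\Ec_h$ be the associated graded complex. It has the same terms as $F^{n+1}\Omega_{X^2}$, but retains only those components of $d$ that preserve the height. We define $\Gs_h$ and $\Es_h$ likewise. A \emph{kernel of type $(h,b)$} is a class
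\[
\zeta\in\HH^{2n}(U,\Ec_h)\quad\text{with}\quad\pol(\zeta)=\sum_ib_i\kappa_i .
\]
Thus $b$ plays the role of the biresidue. If the type is palindromic, then $-\sigma^*$ acts on these kernels.

Every pair in $S_i$ has height $\ge h_i$. Keeping only those of height $h_i$ therefore defines a chain map $\gamma_i\colon\Ec_{S_i}\to\Ec_h$, and similarly for $\Gs$ and $\Es$. It fixes $\kappa_i$. So a splitting $s$ determines the kernel
\[
\zeta(s):=\sum_{i=1}^nb_i\,\gamma_i\zeta_i(s)
\]
of type $(h,b)$.

\begin{theorem}\label{thm:main}
Let $(h,b)$ be a regular type. Then $s\mapsto\zeta(s)$ is a bijection from the splittings of the Hodge filtration onto the kernels of type $(h,b)$. In particular, a kernel exists if and only if a splitting does.

If the type is also palindromic, then $\zeta(s^\perp)=-\sigma^*\zeta(s)$. The self-dual splittings then correspond to the kernels that are anti-invariant under $\sigma$.
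\end{theorem}
\begin{proof}
We first show that the existence of a kernel implies that of a splitting. Ignoring the differential, choose a decomposition $P=\bigoplus P_p$ that splits the filtration. The differential of $P$ is then $\partial+\mu$, where $\partial$ preserves each $P_p$ and $\mu=\sum_{p<q}\mu_{pq}$ with $\mu_{pq}\colon P_p\to P_q$. The projector $\eps_i$ of $P$ onto $\bigoplus_{p\ge i}P_p$ extends the identity of $F^iP$, and its coboundary in $\Es$ is
\[
[\mu,\eps_i]=-\sum_{(p,q)\in S_i}\mu_{pq}.
\]
Comparing with the connecting map of \eqref{eq:ses}, we see that $\sum_{S_i}\mu_{pq}$ and $\kappa_i$ have corresponding classes. Now apply $\sum b_i\gamma_i$. It follows that $\sum\beta_{pq}\mu_{pq}\in\Es_h$ corresponds to $\sum b_i\kappa_i\in\Gs_h$. Since a kernel exists, the former is the coboundary in $\Es_h$ of some $K=\sum_{p<q}K_{pq}$ of degree $0$.

Suppose that $\mu$ has no components of length $<r$; this is so for $r=1$. Then $[\mu,K]$ has only components of length $>r$, and hence
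\[
[\partial,K_{pq}]=\beta_{pq}\mu_{pq}\quad\text{when }q-p=r.
\]
Put $v=\sum_{q-p=r}\beta_{pq}^{-1}K_{pq}$. Up to components of length $>r$ we have
\[
(1+v)(\partial+\mu)(1+v)^{-1}\equiv\partial+\mu-[\partial,v]\equiv\partial .
\]
So for the decomposition $P=\bigoplus(1+v)^{-1}P_p$, the new $\mu$ has no components of length $\le r$. The complex $\Es_h$ does not depend on the decomposition, so we can repeat this step. After at most $n$ steps we have $\mu=0$, and this gives a splitting.

Now fix a splitting $s$, and take for $P$ a direct sum of complexes $P_p$ that realizes $s$. Then $H^0(\Gs_h)\cong H^0(\Es_h)=\nf$, and the kernels form a torsor under this module. For $u=1+\sum u_{pq}\in1+\nf$, the equivariance in Proposition \ref{prop:proj} gives
\[
\zeta_i(su)-\zeta_i(s)=u\eps_iu^{-1}-\eps_i=[u,\eps_i]u^{-1}.
\]
For $(p,q)\in S_i$, the $(p,q)$-component of the right side is $-u_{pq}$ plus a signed sum of products of components of $u-1$ of smaller length. Therefore
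\begin{equation}\label{eq:triang}
\big(\zeta(su)-\zeta(s)\big)_{pq}=-\beta_{pq}u_{pq}+\big(\text{products of components of $u-1$ of length}<q-p\big).
\end{equation}
As the $\beta_{pq}$ are units, induction on the length shows that every element of $\nf$ is obtained for exactly one $u$. This proves that our map is bijective.

For a palindromic type we have $\sigma^*\gamma_i=\gamma_{n+1-i}\sigma^*$, so the last assertion follows from \eqref{eq:dual}.
\end{proof}

The bijection involves no choices other than the type. It commutes with any base change that preserves our hypotheses, because $\delta$ and $\Tr$ do.

\begin{corollary}\label{cor:types}
Take $b=(1,\dots,1)$.
\begin{enumerate}
\item[(i)] For $h_i=-i$, the complex $\Ec_h$ is $\Omega_{X^2}^{>n}$ with differential $d_2$. Its kernels classify the splittings over every $R$.
\item[(ii)] For $h_i=\min(i,n+1-i)$, the kernels classify the splittings, and the anti-invariant kernels the self-dual splittings, provided that $n$ is odd or $2\in R^\times$.
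\item[(iii)] For constant $h$, the complex $\Ec_h$ is $\Omega^{>n}_{X^2}$ with its usual differential. The conclusion of \emph{(ii)} holds provided that $n!\in R^\times$.
\end{enumerate}
If $R$ is an infinite field, and $n$ is odd or $2\in R^\times$, then the conclusion of \emph{(ii)} also holds for constant $h$ and a general palindromic $b$.
\end{corollary}
\begin{proof}
In (i) the height is $-p-1$ and all $\beta_{pq}$ are $1$. In (ii) we have $\beta_{pq}=1$, except that $\beta_{pq}=2$ when $n=2m$ and $p<m<q$. In (iii) we have $\beta_{pq}=q-p$. In the last case $\beta_{pq}=b_{p+1}+\dots+b_q$. This linear form vanishes on all palindromic $b$ only if the characteristic is $2$, $p+q=n$ and $n$ is even.
\end{proof}

\subsection{Bidifferentials on reduced curves}
Let $X$ be a proper flat family of geometrically connected and geometrically reduced curves, with the complex of Example \ref{ex:curves}. Then $H^0(X,\Oc_X)=R$, the trace is an isomorphism, and $H^1(X,\Oc_X)$ and $H^0(X,\omega)$ are dual projective modules. By Lemma \ref{lem:stokes} the spectral sequence degenerates, so we have an exact sequence
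\[
0\to H^0(X,\omega)\to H^1_{dR}(X)\to H^1(X,\Oc_X)\to0 .
\]
A splitting is just a supplement $L$ of $H^0(X,\omega)$. As in \cite{L}, we regard a section of $\omega\boxtimes\omega$ either as a $2$-form or as a bidifferential. The transposition of bidifferentials is $-\sigma^*$ on $2$-forms.

\begin{corollary}\label{cor:curves}
The bidifferentials $\eta\in H^0(U,\omega\boxtimes\omega)$ with a double pole of biresidue $1$ along $\Delta(X^\circ)$ are in canonical bijection with the supplements $L$ of $H^0(X,\omega)$ in $H^1_{dR}(X)$. Transposition corresponds to $L\mapsto L^\perp$. So the symmetric $\eta$ correspond to the Lagrangian supplements, and these always exist.

For a smooth curve over an algebraically closed field of characteristic zero, this is the bijection of \cite[Thm.~2.6]{L}.
\end{corollary}
\begin{proof}
Over $X^\circ$, the polar part of such an $\eta$ differs from $\kappa_1$ by a simple pole. The residue theorem for $X\times_RX^\circ\to X^\circ$ shows that the residue of this simple pole is zero. So by Lemma \ref{lem:depth} these $\eta$ are precisely the kernels with $b=1$, and Theorem \ref{thm:main} applies.

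To find a Lagrangian supplement, we first check that the pairing is alternating. We may assume $R$ strictly henselian. Choose disjoint sections of $X^\circ$ that meet every component of the closed fiber, and cover $X$ by their complement $V_0$ and an affine neighborhood $V_1$ of them. A class $x$ is given by a \v Cech cocycle $(\alpha_0,\alpha_1,f)$ with $df=\alpha_1-\alpha_0$. Then $\la x,x\ra$ is, up to sign, the sum of the residues of $f\,df$ along the sections. If $f=\sum a_kt^k$, such a residue is $\sum_k k\,a_ka_{-k}=0$.

Returning to a general $R$, let $L$ be any supplement. As $L$ is projective, the alternating form on $L$ can be written as $B(x,y)-B(y,x)$. The graph of the map $\psi\colon L\to H^0(X,\omega)$ defined by $\la\psi x,y\ra=-B(x,y)$ is then Lagrangian.

For the last assertion, restrict the class of $\delta_1+z$ coherently to a fiber $X\times\{y\}$. We get an element of $H^1_{dR}(X)\otimes\omega|_y$ whose restriction to $X\ssm\{y\}$ is the class of the differential $\eta(\cdot,y)$. That restriction map is injective. So the value of $\Pi_\eta(\alpha)$ at $y$ is, up to a universal sign, the pairing of $\alpha$ with $\eta(\cdot,y)$. This is how the projection is defined in \cite{L}. The signs agree, since both maps are the identity on $H^0(X,\omega)$.
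\end{proof}

\subsection{Necessity of the hypotheses}
Let $k$ be a field. Call a functor on finitely generated $k$-algebras \emph{linear} if it has the form
\[
A\mapsto\{v\in V\otimes_kA\mid \ell(v)=c\}
\]
for a linear map $\ell\colon V\to V'$ of $k$-vector spaces and some $c\in V'$. The anti-invariant kernels of a given palindromic type on $X_A$ form such a functor. Hence so do the self-dual splittings, if $n$ is odd or the characteristic is not $2$.

\begin{proposition}\label{prop:sharp}
Let $Y$ be a product of $n$ elliptic curves over $k$.
\begin{enumerate}
\item[(i)] If $(h,b)$ is not regular, then some kernel of this type on $Y$ is not of the form $\zeta(s)$.
\item[(ii)] Suppose that $k$ has characteristic $2$ and $n$ is even, and let $X$ be the blowup of $Y$ in the origin. Then the functor that assigns to $A$ the self-dual splittings for $X_A$ is not isomorphic to a linear functor.
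\end{enumerate}
\end{proposition}
\begin{proof}
By Corollary \ref{cor:curves} and the K\"unneth formula, $Y$ has a self-dual splitting $s$. All $\gr^pH^n_{dR}(Y)$ with $0\le p\le n$ are nonzero, and hence so are all $\nf_{pq}$.

(i) Choose $(p,q)$ of minimal length with $\beta_{pq}=0$, and a nonzero $\nu\in\nf_{pq}$. Formula \eqref{eq:triang} holds for any type. If $\zeta(su)=\zeta(s)+\nu$, it shows first that all components of $u-1$ of length $<q-p$ vanish, and then that $\nu=-\beta_{pq}u_{pq}=0$. This is a contradiction.

(ii) Write $n=2m$, and let $\theta$ be the class of the exceptional divisor. By the blowup formula \cite{Stacks}, the Hodge and de Rham cohomology of $X$ are obtained from those of $Y$ by adding the perpendicular summand with basis $\theta,\dots,\theta^{n-1}$. Here $\theta^r$ has Hodge degree $r$ and $\Tr\theta^n=\pm1$. So $s$ extends to a self-dual splitting for $X$. The self-dual splittings for $X_A$ are thereby identified with the isometries in $1+\nf\otimes A$.

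Put $e=\theta^m\in H^{m,m}$, so that $\la e,e\ra=1$. Choose $x\in H^{m-1,m+1}$ and $y\in H^{m+1,m-1}$ with $\la x,y\ra=1$. Define $v\in\nf$ to be zero outside $H^n_{dR}(X)$, and on that space by
\[
v(w)=\la w,y\ra e+\la w,e\ra y .
\]
This is self-adjoint. As $2=0$, it follows that $1+tv$ is an isometry over $k[t]/(t^2)$. For any lift $u=1+tv+t^2v'$ over $k[t]/(t^3)$ we have
\[
\la ux,ux\ra=\la x,x\ra+t^2\la e,e\ra\ne\la x,x\ra .
\]
So $1+tv$ does not lift to an isometry. But a linear functor takes the surjection $k[t]/(t^3)\to k[t]/(t^2)$ to a surjection.
\end{proof}

\section{Intersection cohomology and the canonical kernel}\label{sec:IC}
In this section $X$ is an irreducible complex projective variety of dimension $n\ge1$, with no condition on its singularities. We use the classical topology and fix an embedding of $X$ in a projective space $\PP$. The trace is $(2\pi\sqrt{-1})^{-n}\int_X$, which agrees with our earlier normalization. We consider only the type of Corollary \ref{cor:types}(iii).

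\subsection{The polar part}
Let $(\Ic_X,F)$ be the filtered de Rham complex of the intersection complex Hodge module of $X$, indexed so that it is filtered quasi-isomorphic to $(\Omega^\bullet,F)$ on the regular locus. We use the following results of Saito \cite{S1,S2}.
\begin{enumerate}
\item[(S1)] The complex $\Ic_X$ is the intersection complex. The maps $\HH^k(X,F^p\Ic_X)\to IH^k(X)$ are injective and define a pure Hodge structure of weight $k$.
\item[(S2)] We have $\Ic_{X^2}=\Ic_X\boxtimes\Ic_X$ as filtered complexes. The K\"unneth isomorphism and Poincar\'e duality respect the Hodge structures.
\item[(S3)] The derived categories of mixed Hodge modules have the six operations, compatibly with those on constructible complexes. The filtered de Rham functor is defined on them and commutes with closed embeddings.
\end{enumerate}
Thus $IH^{2n}(X^2)$ is the algebra of degree preserving endomorphisms of $IH^\bullet(X)$. In it, $\HH^{2n}(X^2,F^n\Ic_{X^2})$ consists of those that preserve $F$, and $\HH^{2n}(X^2,F^{n+1}\Ic_{X^2})$ is the space $\nf$ of those that raise $F$.

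Verdier duality identifies $R\Gamma_\Delta(X^2,\Ic_{X^2})[2n]$ with $R\Hom(\Ic_X,\Ic_X)$. Up to a shift, $\Ic_X$ is a simple perverse sheaf. So this complex has no cohomology in negative degrees, and its $H^0$ is spanned by the identity. Consequently
\begin{equation}\label{eq:scalars}
\ker\big(IH^{2n}(X^2)\to IH^{2n}(U)\big)=\CC\cdot1 .
\end{equation}
On the regular locus the identity restricts to the class of the diagonal, so it is a Hodge class. By adjunction and the vanishing in negative degrees, it comes from a unique morphism of complexes of Hodge modules on $\PP^2=\PP\times\PP$, from $\Delta_*\QQ^H_{\PP}$ to the twist by $(n)[2n]$ of the intersection complex of $X^2$. Apply the filtered de Rham functor to this morphism and take the image of $1\in\HH^0(\PP,F^0\Omega^\bullet_\PP)$. We obtain a class
\[
\delta\in\HH^{2n}_\Delta(X^2,F^n\Ic_{X^2}),
\]
which is $\sigma$-invariant by the uniqueness.

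By (S2) we have $\gr^n\Ic_{X^2}=\bigoplus_p\gr^{n-p}\Ic_X\boxtimes\gr^p\Ic_X$. Let $\delta_p$ be the components of the image of $\delta$ in the local cohomology of this complex. Then $\sigma^*\delta_p=\delta_{n-p}$, and $\delta_p$ acts on $\gr IH^\bullet(X)$ as the projector onto $\gr^p$. Let $\partial_F$ be the connecting map of $0\to F^{n+1}\to F^n\to\gr^n\to0$, and put
\[
\kappa:=-\partial_F\Big(\sum_pp\,\delta_p\Big)\in\HH^{2n+1}_\Delta(X^2,F^{n+1}\Ic_{X^2}).
\]
For smooth $X$ this is $\sum_i\kappa_i$, by \eqref{eq:kappa}. Since $\partial_F(\sum\delta_p)=0$, we have $\sigma^*\kappa=-\kappa$. A \emph{kernel} is now a class in $\HH^{2n}(U,F^{n+1}\Ic_{X^2})$ with boundary $\kappa$.

\subsection{The class of a kernel}
As is customary, we record a splitting of the Hodge filtration of $IH^\bullet(X)$ by the operator $N$ that is multiplication by $p$ on its $p$th summand. These operators are exactly the degree preserving filtered endomorphisms that induce $p$ on each $\gr^p$. They form a torsor under $\nf$, and the dual of $N$ is $n-N^\dagger$.

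\begin{theorem}\label{thm:IC}
For every kernel $\zeta$ there is a unique splitting $N$ whose restriction to $U$ is the class of $\zeta$ in $IH^{2n}(U)$. This is a bijection between kernels and splittings, under which the anti-invariant kernels correspond to the self-dual splittings.

There is exactly one kernel $\zeta_X$ whose class is the restriction of a class of Hodge type $(n,n)$ on $X^2$. It is anti-invariant and corresponds to the Hodge decomposition. Its class has a unique anti-invariant extension to $X^2$, and this acts on $IH^{p,q}(X)$ as multiplication by $p-n/2$.
\end{theorem}
\begin{proof}
The image of $\kappa$ in $\HH^{2n+1}(X^2,F^{n+1}\Ic_{X^2})$ lies in the image of $\partial_F$, and this map is zero by (S1) for $X^2$. So kernels exist, and by the local cohomology sequence $\nf$ acts transitively on them.

We work with Godement resolutions. Choose a cochain $c$ in $F^n$, supported on $\Delta$, that lifts a cocycle representing $\sum p\delta_p$. Then $-Dc$ represents $\kappa$. Represent a kernel $\zeta$ by the restriction of a cochain $z$ in $F^{n+1}$ on $X^2$. After changing $z$ by a cochain supported on $\Delta$, we have $Dz=-Dc$. The class $N$ of the cocycle $c+z$ induces $p$ on $\gr^p$, so it is a splitting, and it restricts to the class of $\zeta$. By \eqref{eq:scalars}, two such splittings differ by a scalar. This scalar is nilpotent and hence zero.

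The map $\zeta\mapsto N$ is an $\nf$-equivariant map from a nonempty transitive $\nf$-set to a torsor. It is therefore bijective. The class of the kernel $-\sigma^*\zeta$ is the restriction of $-N^\dagger$, and hence also that of $n-N^\dagger$. This proves the assertion about duality.

By \eqref{eq:scalars}, the class of $\zeta$ has an extension of type $(n,n)$ if and only if $N$ has that type. This means that $N$ preserves each $IH^{p,q}(X)$, on which it is then multiplication by $p$. The Hodge decomposition is self-dual by (S2). So for this $N$ we have $N+N^\dagger=n$, and $N-n/2$ is the only anti-invariant element of $N+\CC\cdot1$.
\end{proof}

For smooth $X$ this bijection agrees with that of Corollary \ref{cor:types}(iii), because $N=\sum_is\eps_is^{-1}$.

\begin{remark}\label{rem:green}
For smooth $X$ there is a formula for $\zeta_X$. Choose a K\"ahler metric, let $\Box^{-1}$ be the Green operator of the $\bar\partial$-Laplacian, and put $K=\bar\partial^*\partial\,\Box^{-1}$. The K\"ahler identities give $[\partial,K]=0$ and $[\bar\partial,K]=\partial$. Let $N_0$ be multiplication by $p$ on $(p,q)$-forms, so that $[d,N_0]=-\partial$. Then $N_0+K$ commutes with $d$ and equals $N_0$ on harmonic forms. The Schwartz kernel of $N_0$ is the current $\sum p\delta_p$. That of $K$ has type $(n+1,n-1)$ and is smooth off the diagonal. These two currents can serve as $c$ and $z$ in the proof above. So $\zeta_X$ is represented by the Schwartz kernel of $K$ restricted to $U$, whatever the metric.
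\end{remark}

\begin{remark}
For a smooth curve, $\zeta_X$ is the $2$-form of \cite{CFG,BCFP}. If we use ordinary integration rather than $\Tr$, its anti-invariant class acts on $H^{p,q}$ by $(2p-1)\pi\sqrt{-1}$. This agrees with \cite[Thm.~3.1]{L} on $H^0$ and $H^2$, but on $H^1$ it is half the value stated there. An elliptic curve $\CC/\Lambda$ of area $A$ confirms our value. With $w=z_1-z_2$ we have $\zeta_X=\frac12(\wp(w)+a)\,dw\wedge d(z_1+z_2)$ for a constant $a$. By Legendre's relation, $(\wp+a)dw$ is cohomologous to $-(\pi/A)\,d\bar w$. So the anti-invariant class is that of $-(\pi/2A)\,d\bar w\wedge d(z_1+z_2)$, and this takes $dz$ to $\pi\sqrt{-1}\,dz$.
\end{remark}

\begin{question}
In positive characteristic and dimension at least $2$, we can handle singular varieties only when they carry a complex as in Section \ref{sec:diag}. Is there a substitute for $(\Ic_X,F)$ for which Theorem \ref{thm:main} holds with arbitrary singularities?
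\end{question}

\begin{thebibliography}{99}
\bibitem{BS} A.~Beilinson, V.~Schechtman, \emph{Determinant bundles and Virasoro algebras}, Comm. Math. Phys. 118 (1988).
\bibitem{BCFP} I.~Biswas, E.~Colombo, P.~Frediani, G.~P.~Pirola, \emph{A Hodge theoretic projective structure on compact Riemann surfaces}, arXiv:1912.08595.
\bibitem{Cais} B.~Cais, \emph{Canonical integral structures on the de Rham cohomology of curves}, arXiv:0806.2688.
\bibitem{CFG} E.~Colombo, P.~Frediani, A.~Ghigi, \emph{On totally geodesic submanifolds in the Jacobian locus}, Internat. J. Math. 26 (2015).
\bibitem{Co} B.~Conrad, \emph{Grothendieck duality and base change}, Lecture Notes in Math. 1750, Springer, 2000.
\bibitem{CG} K.~Costello, D.~Gaiotto, \emph{Twisted holography}, arXiv:1812.09257.
\bibitem{CL} K.~Costello, S.~Li, \emph{Quantum BCOV theory on Calabi-Yau manifolds and the higher genus B-model}, arXiv:1201.4501.
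\bibitem{Fay} J.~Fay, \emph{Theta functions on Riemann surfaces}, Lecture Notes in Math. 352, Springer, 1973.
\bibitem{RD} R.~Hartshorne, \emph{Residues and duality}, Lecture Notes in Math. 20, Springer, 1966.
\bibitem{Ill} L.~Illusie, \emph{Complexe cotangent et d\'eformations I}, Lecture Notes in Math. 239, Springer, 1971.
\bibitem{L} E.~Looijenga, \emph{Bidifferentials, Lagrangian projections and the Virasoro extension}, arXiv:2510.08208.
\bibitem{S1} M.~Saito, \emph{Modules de Hodge polarisables}, Publ. RIMS 24 (1988), 849--995.
\bibitem{S2} M.~Saito, \emph{Mixed Hodge modules}, Publ. RIMS 26 (1990), 221--333.
\bibitem{SKK} M.~Sato, T.~Kawai, M.~Kashiwara, \emph{Microfunctions and pseudo-differential equations}, in: Lecture Notes in Math. 287, Springer, 1973.
\bibitem{Stacks} \emph{The Stacks project}, chapter \emph{de Rham cohomology}, section \emph{Blowing up and de Rham cohomology}.
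\end{thebibliography}
\end{document}
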